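\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ht}{\operatorname{Ht}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A stronger van der Corput property for cubes and other odd powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We construct a nonnegative cosine polynomial with frequencies $n^3$, $n\le X$, value $1$ at the origin, and constant term $O(X^{-1/10-1/15000})$. The previous exponent was $1/20$. To pass $1/10$ we improve Weyl's inequality on average over dilations. We also obtain a power saving for every odd power.
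\end{abstract}

\section{Introduction}

By the theorem of Furstenberg and S\'ark\"ozy, a set of integers of positive density contains two elements that differ by a nonzero $k$th power. Quasipolynomial bounds are due to Green and Sawhney~\cite{GS} for squares and to Adajar et al.~\cite{Adajar} in general. A preprint of OpenAI~\cite{OAI} claims a power saving with a very small exponent.

The van der Corput property of Kamae and Mend\`es France~\cite{KMF} is a stronger statement, which concerns trigonometric polynomials. A \emph{witness of length $X$ for $k$th powers} is a polynomial
\[
P(\theta)=a_0+\sum_{1\le n\le X}a_n\cos(2\pi n^k\theta),\qquad a_n\in\R,
\]
such that $P\ge0$ everywhere and $P(0)=1$. The problem is to make $a_0$ small.

Nin\v{c}evi\'c and Slijep\v{c}evi\'c~\cite{NS} obtained $a_0\ll(\log X)^{-1/k}$ for odd $k$. Matolcsi and Ruzsa~\cite{MR} found a power saving for cubic residues, and Green~\cite{Green} found one for shifted primes. For squares, Fan and Lott~\cite{FL} showed that the optimal $\log(1/a_0)$ has order $\sqrt{\log X\log\log X}$. In particular, no even $k$ admits a power saving. Most recently, Fan, Lott, Magyar, Matolcsi, and Ruzsa~\cite[Theorem 1.1]{FLMMR} constructed a witness for cubes with $a_0\ll_\eps X^{-1/20+\eps}$. We slightly more than double their exponent.

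\begin{theorem}\label{thm:cubes}
For every $X\ge1$ there is a witness of length $X$ for cubes with
\[
0\le a_0\ll X^{-\frac1{10}-\frac1{15000}}.
\]
\end{theorem}

The simpler part of the proof works for all odd powers.

\begin{theorem}\label{thm:odd}
Let $k\ge3$ be odd and put $K=\min\{2^{k-1},k(k-1)\}$. For every $X\ge1$ and $\eps>0$ there is a witness of length $X$ for $k$th powers with
\[
0\le a_0\ll_{k,\eps}X^{-\frac1{2K+2}+\eps}.
\]
\end{theorem}

Together with~\cite{FL}, this shows that for $k\ge2$ the $k$th powers admit a power saving exactly when $k$ is odd. Theorem~\ref{thm:cubes} has the usual consequences.

\begin{corollary}\label{cor}
Put $c=1/30+1/45000$. If $\nu$ is a probability measure on $\R/\Z$ with $\widehat\nu(n^3)=0$ whenever $1\le n^3\le N$, then $\nu(\{0\})\ll N^{-c}$. A subset of $\{1,\dots,N\}$ with no nonzero cube difference has $O(N^{1-c})$ elements.
\end{corollary}

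For $k=3$, Theorem~\ref{thm:odd} gives the exponent $1/10$. The further gain in Theorem~\ref{thm:cubes} is numerically small, but it needs a different method. As the remark in Section~\ref{sec:final} shows, no choice of weights in our construction passes $1/10$ if Weyl's inequality is applied term by term. Heath-Brown~\cite{HB} and Kerr~\cite{Kerr} improved the cubic Weyl bound for special arguments and ranges. We need a saving for every $\theta$, and we obtain one for most of the dilates $d^3\theta$.

We do not determine the optimal exponent. Square-root cancellation in the whole sum \eqref{eq:F} below would suggest the exponent $1/4$ for cubes, but we cannot prove this.

\section{Sketch of the proof}

We write $\e(t)=\exp(2\pi it)$, and $\|t\|$ for the distance from $t$ to $\Z$. The notation $d\sim D$ means $D\le d<2D$, the symbol $\E$ denotes an average, and $p$ is always prime. Throughout, $k\ge3$ is odd and $X$ is large. The number $\eps>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $k$ and $\eps$, but never on $\theta$.

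Our witness is a truncation and normalization of the real function
\begin{equation}\label{eq:F}
F(\theta)=\sum_d\lambda_d\,f_{X/d}(d^k\theta),\qquad
f_M(\alpha)=\frac1M\sum_{n\in\Z}\exp(-\pi n^2/M^2)\,\e(\alpha n^k).
\end{equation}
Signed combinations of dilated Gaussian sums were used for squares in~\cite{FL}. The weights $\lambda_d$ depend on a parameter $R$. They come from the local construction of \cite{FLMMR,MR}, which we extend to odd $k$, and they make the major-arc main term at least $-R^{-1}X^\eps$.

In~\cite{FLMMR} the error terms cost a factor $R^3$. We instead divide into major and minor arcs separately for each $d$, and show that all major-arc approximations come from one rational number. The weights have total mass $O(R^{1+\eps})$ and live essentially on $d\le R^2$. Weyl's inequality therefore gives an error of about $R(R^2/X)^{1/K}$. Equating this with $R^{-1}$ proves Theorem~\ref{thm:odd}.

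For cubes, suppose that Weyl's bound is nearly attained for many $d$. One differencing step shows that values of the Jacobi theta function correlate with a cubic phase. By modularity, this produces many rationals of bounded height whose reductions are biased modulo many primes. Young's large sieve for rationals~\cite{Young} limits the number of such rationals, and hence the number of such $d$.

\section{The arithmetic factors}

\subsection{Weights on the dilations.}

Put
\[
\gamma_p=\frac12\quad(p\mid k),\qquad
\gamma_p=\frac{1+(k-1)\sqrt p}{p+(k-1)\sqrt p}\quad(p\nmid k).
\]
Then
\begin{equation}\label{eq:gamma}
1/p<\gamma_p\le p^{-1/k},\qquad \gamma_p\ll p^{-1/2}.
\end{equation}
Only the bound $\gamma_p\le p^{-1/k}$ needs comment. For $p\mid k$ it holds because $p\le2^k$. For $p\nmid k$, the substitution $p=\exp(2ku)$ turns it into $(k-1)\sinh u\le\sinh((k-1)u)$.

Let $\gamma(n)$ be completely multiplicative with $\gamma(p)=\gamma_p$, and let $b(n)$ be multiplicative with
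\[
b(p^v)=\frac{p\gamma_p-1}{p-1}\gamma_p^{v-1}\qquad(v\ge1).
\]
Thus $0<b(n)\le\gamma(n)\le n^{-1/k}$. For $R\ge1$ define
\[
\lambda_d=\sum_{\substack{n:\ d\mid n\\ \gamma(n)\ge1/R}}\mu(n/d)\,b(n).
\]
We have $\sum_d\lambda_d=1$. Also $\lambda_d=0$ unless $\gamma(d)\ge1/R$, which forces $d\le R^k$.

\begin{lemma}\label{lem:weights}
For fixed $0\le u\le2/(k-2)$ we have $\sum_d|\lambda_d|d^u\ll R^{1+2u+\eps}$. If $k=3$, then also $\sum_d\lambda_d^2\,d\ll R^{2+\eps}$.
\end{lemma}

\begin{proof}
By \eqref{eq:gamma}, the number $\gamma_p^{2+2u+\eps}p^u$ is less than $1$ and is $O(p^{-1-\eps/2})$. Hence the Euler product gives
\begin{equation}\label{eq:euler}
\sum_n\gamma(n)^{2+2u+\eps}n^u<\infty.
\end{equation}
The case $u=0$ yields
\[
|\lambda_d|\le\sum_m\gamma(dm)\bigl(R\gamma(dm)\bigr)^{1+\eps}\ll R^{1+\eps}\gamma(d)^{2+\eps}.
\]
For the first assertion, insert the factor $(R\gamma(d))^{2u}$, which is at least $1$ when $\lambda_d\ne0$, and use \eqref{eq:euler}. For the second, square and use \eqref{eq:euler} with $u=1$.
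\end{proof}

\subsection{A lower bound at rational points.}

For a rational $x$ with denominator $q$, let $G(x)=\E_{n\bmod q}\,\e(xn^k)$. This is real because $k$ is odd. The next proof follows~\cite[Section 3]{FLMMR}.

\begin{proposition}\label{prop:arith}
If $x$ has denominator $q$, then $\sum_d\lambda_dG(d^kx)\ge-\tau(q)^2/R$.
\end{proposition}

\begin{proof}
Write $x\equiv\sum_px_p\pmod1$, where the denominator of $x_p$ is a power of $p$, and put $G_{p,v}=G(p^{kv}x_p)$. The Chinese remainder theorem gives $G(d^kx)=\prod_pG_{p,v_p(d)}$. Therefore
\[
C_n:=\sum_{d\mid n}\mu(n/d)G(d^kx)
=\prod_{p\nmid n}G_{p,0}\prod_{p^v\parallel n}(G_{p,v}-G_{p,v-1}).
\]
We have $|C_n|\le\tau(n)$. Since $G_{p,v}=1$ for $v\ge v_p(q)$, we also have $C_n=0$ unless $n\mid q$. The sum to be bounded equals $\sum_{\gamma(n)\ge1/R}b(n)C_n$. It thus differs by at most $\tau(q)^2/R$ from
\[
\sum_nb(n)C_n=\prod_{p\mid q}S_p,\qquad
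S_p=G_{p,0}+\sum_{v\ge1}b(p^v)(G_{p,v}-G_{p,v-1}).
\]
It remains to prove that $S_p\ge0$.

Let $p^m\parallel q$, and let $U_v$ be the average of $\e(p^{kv}x_pu^k)$ over the units $u$ modulo $p^m$. Then $(p-1)U_v=pG_{p,v}-G_{p,v+1}$, and comparing the coefficients of each $G_{p,v}$ shows that
\[
S_p=(1-\gamma_p)\sum_{v\ge0}\gamma_p^vU_v.
\]
If $s=m-kv\ge v_p(k)+2$, then $U_v=0$. Indeed, for $i=s-1-v_p(k)$ we have $(1+wp^i)^k\equiv1+kwp^i\pmod{p^s}$, so we may replace $u$ by $u(1+wp^i)$ and average over $w\bmod p$.

Put $j=\lceil m/k\rceil$. It follows that $U_v=0$ for $v\le j-2$, while $U_v=1$ for $v\ge j$. Hence
\[
S_p=\gamma_p^{j-1}\bigl(\gamma_p+(1-\gamma_p)U_{j-1}\bigr).
\]
This is nonnegative if $p\mid k$, since $U_{j-1}\ge-1$. If $p\nmid k$, then either $U_{j-1}=0$ or $m-k(j-1)=1$. In the latter case the Gauss sum bound $|G(a/p)|\le(k-1)p^{-1/2}$, valid for $p\nmid a$, gives
\[
U_{j-1}\ge-\frac{1+(k-1)\sqrt p}{p-1}=-\frac{\gamma_p}{1-\gamma_p}.\qedhere
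\]
\end{proof}

\section{Lifting to the integers, one dilation at a time}

\subsection{A single Weyl sum.}

Define
\[
J(u)=\int_\R\exp(-\pi t^2)\,\e(ut^k)\,dt
=\frac2k\int_0^\infty v^{1/k-1}\exp(-\pi v^{2/k})\cos(2\pi uv)\,dv.
\]
The weight in the last integral is positive, decreasing and convex, being a product of two such functions. By P\'olya's criterion, $0\le J\le1$. Splitting the integral at $v=1/|u|$ gives $J(u)\ll(1+|u|)^{-1/k}$. We measure rational approximation by
\[
H(\alpha,M)=\min_{q\ge1}\bigl(q+M^k\|q\alpha\|\bigr).
\]

\begin{lemma}\label{lem:single}
Let $M\ge2$.
\begin{enumerate}
\item[(i)] If $\alpha=a/q+\beta$ with $(a,q)=1$, and $h=q(1+M^k|\beta|)$, then
\[
f_M(\alpha)=G(a/q)J(M^k\beta)+O(h^{1/2+\eps}/M),\qquad G(a/q)J(M^k\beta)\ll h^{-1/k}.
\]
\item[(ii)] If $H(\alpha,M)>M^{4/5}$, then $f_M(\alpha)\ll M^{-1/K+\eps}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We insert known estimates into the identity
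\[
f_M(\alpha)=\frac1M\int_0^\infty2\pi u\exp(-\pi u^2)\sum_{|n|\le uM}\e(\alpha n^k)\,du.
\]
By \cite[Theorems 4.1 and 4.2]{Vaughan}, we have $G(a/q)\ll q^{-1/k}$ and
\[
\sum_{1\le n\le N}\e(\alpha n^k)=G(a/q)\int_0^N\e(\beta t^k)\,dt+O\bigl(q^{1/2+\eps}(1+N^k|\beta|)^{1/2}\bigr).
\]
This proves (i). It also proves (ii) when $H(\alpha,M)\le2M$, since $4/(5k)\ge1/K$.

If $H(\alpha,M)>2M$, Dirichlet's theorem gives a reduced fraction $a/q$ with $q\le M^{k-1}$ and $|q\alpha-a|\le M^{1-k}$, and necessarily $q>M$. Weyl's inequality \cite[Lemma 2.4]{Vaughan} and its refinement through Vinogradov's mean value theorem \cite[Theorem 5]{Bourgain} give
\begin{equation}\label{eq:weyl}
\sum_{1\le n\le N}\e(\alpha n^k)\ll N^{1+\eps}(q^{-1}+N^{-1}+qN^{-k})^{1/K}
\end{equation}
whenever $(a,q)=1$ and $|\alpha-a/q|\le q^{-2}$. For $N=uM$ this is $O\bigl((uM)^{1+\eps}M^{-1/K}(1+u^{-k})^{1/K}\bigr)$, and (ii) follows.
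\end{proof}

\subsection{Combining the dilations.}

From now on we assume that $R^k\le X^{0.305}$, and we write $M_d=X/d$. Given $\theta\in\R$, call $d$ \emph{major} if $H(d^k\theta,M_d)\le M_d^{4/5}$, and \emph{minor} otherwise.

\begin{proposition}\label{prop:combine}
For every $\theta$,
\[
F(\theta)\ge-O\Bigl(\frac{X^\eps}R+\sum_d|\lambda_d|M_d^{-4/(5k)}\Bigr)
-\sum_{d\ \mathrm{minor}}\bigl|\lambda_df_{M_d}(d^k\theta)\bigr|.
\]
\end{proposition}

\begin{proof}
Only $d\le X^{0.305}$ occur. For each major $d$, choose a reduced fraction $a_d/q_d$ with
$q_d+M_d^k|q_dd^k\theta-a_d|\le M_d^{4/5}$. If $d$ and $d'$ are both major, then
\[
|a_dq_{d'}d'^k-a_{d'}q_dd^k|\le2(dd')^{k-4/5}X^{8/5-k}\le2X^{1.112-0.39k}<1.
\]
So the fractions $a_d/(q_dd^k)$ all equal one rational $x$, whose denominator is at most $X^k$. If no $d$ is major, take $x=0$.

Put $\beta=\theta-x$, and apply Lemma~\ref{lem:single}(i) to $d^k\theta=d^kx+d^k\beta$. The main term is $G(d^kx)J(X^k\beta)$. For major $d$ it approximates $f_{M_d}(d^k\theta)$ with error $O(M_d^{-1/2})$. For minor $d$ we have $h>M_d^{4/5}$, so the main term is itself $O(M_d^{-4/(5k)})$. Finally,
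\[
J(X^k\beta)\sum_d\lambda_dG(d^kx)\ge-O(X^\eps/R)
\]
by Proposition~\ref{prop:arith} and $0\le J\le1$.
\end{proof}

\begin{lemma}\label{lem:normalize}
If $F\ge-\delta$ everywhere and $\delta\ge X^{-1/2}$, then there is a witness of length $X\log X$ with $0\le a_0\ll\delta$.
\end{lemma}

\begin{proof}
The coefficient of $\e(n^k\theta)$ in $F$ is $X^{-1}\exp(-\pi n^2/X^2)\sum_{d\mid n}d\lambda_d$, which is real and even in $n$. Lemma~\ref{lem:weights} gives $\sum_dd|\lambda_d|\ll X^{0.305}R^{1+\eps}\ll X^{1/2}$. Deleting the terms with $n=0$ or $|n|>X\log X$ therefore leaves a cosine polynomial $F^*=F+O(X^{-1/2})$. Since $f_M(0)=1+O(1/M)$ and $\sum_d\lambda_d=1$, we have $F^*(0)=1+O(X^{-1/2})$. Take $P=(F^*+C\delta)/(F^*(0)+C\delta)$ with a large constant $C$.
\end{proof}

\section{Cubic minor-arc estimates on average}

In this section $k=3$ and $\eta=1/4500$. We prove the following estimate.

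\begin{proposition}\label{prop:average}
Uniformly in $\theta$, there are $O(X^{0.199})$ minor $d\le X^{0.21}$ for which
\begin{equation}\label{eq:large}
|f_{M_d}(d^3\theta)|>M_d^{-1/4-\eta}.
\end{equation}
\end{proposition}

\subsection{Biased rationals.}

For $x=q/q'\in\Q^\times$ in lowest terms, put $\Ht(x)=\max(|q|,|q'|)$. We evaluate a function on $(\Z/n\Z)^\times$ at $x$ by reduction if $(qq',n)=1$, and give it the value $0$ otherwise. The dual form of Young's large sieve \cite[Corollary 1.4]{Young} states that
\begin{equation}\label{eq:young}
\sum_{\Ht(x)\le N}\Bigl|\sum_\chi c_\chi\chi(x)\Bigr|^2\ll(N^2+Q^2)^{1+\eps}\sum_\chi|c_\chi|^2,
\end{equation}
where $\chi$ runs over the primitive characters of conductor at most $Q$. As in Linnik's work on least nonresidues, we apply the sieve to products of many small primes.

\begin{lemma}\label{lem:sieve}
Fix an integer $s\ge1$. Let $T$ be large and $1\le A\le T^{1/3}$. For each $p\sim T$, let $\phi_p=O(1)$ be a function of mean zero on $(\Z/p\Z)^\times$. Then
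\[
\#\{x\in\Q^\times:\Ht(x)\le N,\ |\E_{p\sim T}\phi_p(x)|\ge1/A\}
\ll_s(N^2+T^{2s})^{1+\eps}A^{2s}T^{-s}.
\]
\end{lemma}

\begin{proof}
Let $n\asymp T/\log T$ be the number of primes $p\sim T$. Let $E(x)$ be the $s$th elementary symmetric function of the numbers $\phi_p(x)$, and put $S_j=\sum_p\phi_p(x)^j=O(n)$. Newton's identities express $s!E(x)$ as a signed sum over the permutations of $s$ letters, in which each cycle of length $j$ gives a factor $S_j$.

Suppose that $|S_1|\ge n/A$. A permutation with $j\ge1$ nontrivial cycles contributes $O(|S_1|^{s-2j}n^j)=o(|S_1|^s)$, while the identity contributes $S_1^s$. Thus $|E(x)|\gg(n/A)^s$.

Now expand each $\phi_p$ in nonprincipal characters modulo $p$. This gives $E=\sum_\chi c_\chi\chi$, with primitive characters of conductor at most $(2T)^s$ and $\sum_\chi|c_\chi|^2\ll n^s$. The lemma follows from \eqref{eq:young}.
\end{proof}

\subsection{A bounded theta function.}

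For $\Im z>0$, put
\[
\vartheta(z)=\sum_{n\in\Z}\e(n^2z),\qquad
Y(z)=\max_{\sigma\in\SL_2(\Z)}\Im(\sigma z)=\max_{(q,a)\in\Z^2\setminus\{0\}}\frac{\Im z}{|qz-a|^2}.
\]
If $\sigma\in\SL_2(\Z)$ has bottom row $(c,c')\equiv(0,1)\pmod4$, the classical transformation law reads
\[
\vartheta(\sigma z)=\Bigl(\frac c{c'}\Bigr)(cz+c')^{1/2}\vartheta(z),
\]
with the principal square root and the extended Jacobi symbol; see~\cite{Shimura}. The symbol equals $\pm1$ and satisfies
\begin{equation}\label{eq:symbol}
\Bigl(\frac{\ell c}{c'}\Bigr)=\Bigl(\frac c{c'}\Bigr)\qquad\text{if }\ell\ge1\text{ and }c'\equiv1\pmod{4\ell}.
\end{equation}
Since $\vartheta^4$ is a modular form of weight $2$ on $\Gamma_0(4)$, holomorphic at the cusps, we have $(\Im z)^{1/4}\vartheta(z)\ll Y(z)^{1/4}$. For a parameter $Z\ge1$, define
\[
\Theta(z)=\frac{(\Im z)^{1/4}\vartheta(z)}{\max\{Z,Y(z)^{1/4}\}}.
\]
Then $\Theta=O(1)$, and for $\sigma$ as above,
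\begin{equation}\label{eq:transform}
\Theta(\sigma z)=\Bigl(\frac c{c'}\Bigr)\Bigl(\frac{cz+c'}{|cz+c'|}\Bigr)^{1/2}\Theta(z).
\end{equation}
Moreover, uniformly in $Z$,
\begin{equation}\label{eq:lip}
\Theta(z')=\Theta(z)+O(\delta)\qquad\text{if }|z'-z|\le\delta\Im z\text{ and }\delta\le1/4.
\end{equation}
Indeed, the second formula for $Y$ shows that $Y(z')=(1+O(\delta))Y(z)$ for $\delta\le1/2$. Cauchy's estimate on the disc of radius $\frac12\Im z$ about $z$ then gives $\vartheta(z')-\vartheta(z)\ll\delta\,(Y(z)/\Im z)^{1/4}$ for $\delta\le1/4$.

\subsection{Parameters and spacing estimates.}

Fix $D$ with $X^{0.199}\le D\le X^{0.21}$, and let $\mathcal D$ be the set of minor $d\sim D$ that satisfy \eqref{eq:large}. We may assume that $\mathcal D$ is nonempty. Put
\[
M=X/D,\qquad A=M^{1/800},\qquad Z=A^{1/8},\qquad T=A^{20}=M^{1/40},\qquad L=\Bigl\lfloor\frac M{A^2T}\Bigr\rfloor.
\]
Then $M/2<M_d\le M$ for $d\sim D$. Also $D\le M^{0.27}$ and $L\ge M^{0.97}$.

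For $d\in\mathcal D$, Lemma~\ref{lem:single}(i) gives
$M^{-1/4-\eta}\ll M^{-4/15}+H(d^3\theta,M_d)^{1/2+\eps}/M$. Consequently,
\begin{equation}\label{eq:dioph}
q+M^3\|qd^3\theta\|\ge M^{1.49}\qquad(q\ge1,\ d\in\mathcal D).
\end{equation}
Let $\Omega=\mathcal D\times\{1,\dots,L\}$. For $\omega=(d,r)\in\Omega$, put $\xi_\omega=6d^3r\theta$.

\begin{lemma}\label{lem:spacing}
\leavevmode
\begin{enumerate}
\item[(i)] Let $d\in\mathcal D$, $1\le m\le4AT$, $M/2\le Q\le M^{1.02}$ and $W\ge Z^4$. The proportion of $r\le L$ with $Y(m\xi_{(d,r)}+iQ^{-2})\ge W$ is $O(M^\eps Z^{-2}W^{-1/2})$.
\item[(ii)] There are $O(|\Omega|)$ pairs $\omega,\omega'\in\Omega$ with $\|\xi_\omega-\xi_{\omega'}\|\le M^{-2}$.
\item[(iii)] If $d\in\mathcal D$ and $1\le|n|\le M^{0.08}$, then $\E_{r\le L}\,\e(nd^3\theta r^3)\ll1/T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $B\ge H$ and that $q+B\|q\xi\|\ge H$ for all $q\ge1$. Then
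\begin{equation}\label{eq:lattice}
\#\{1\le n\le N:\|n\xi\|\le\delta\}\ll N\delta+(N+B\delta)/H.
\end{equation}
To see this, note that the lattice of points $(n,B(n\xi-a))$ has covolume $B$, and that its nonzero vectors have length $\gg H$. If its points in $[-N,N]\times[-B\delta,B\delta]$ span the plane, there are $O(N\delta)$ of them. Otherwise they are collinear, and $O((N+B\delta)/H)$ of them are nonzero.

(i) Put $\xi=6md^3\theta$. By \eqref{eq:dioph} we may take $B=M^3$ and $H=M^{1.46}$. If $Y(r\xi+iQ^{-2})\ge W$, then some $1\le q\le QW^{-1/2}$ satisfies $\|qr\xi\|\le Q^{-1}W^{-1/2}$. By \eqref{eq:lattice}, the number of possible products $qr$ is
\[
\ll LW^{-1}+M^{0.56}W^{-1/2}\ll LZ^{-2}W^{-1/2}.
\]
Each product has $O(M^\eps)$ divisors.

(ii) Fix $d,d'\in\mathcal D$, and write $d=gu$, $d'=gu'$ with $(u,u')=1$. Note that $u'<2u$. Put $\xi=6g^3\theta$. The integer $n=u^3r-u'^3r'$ must satisfy $|n|\le8u^3L$ and $\|n\xi\|\le M^{-2}$. By \eqref{eq:dioph} we may take $B=u^3M^3$ and $H=M^{1.49}/6$, so there are $O(1+u^3M^{-0.49})$ choices of $n$. Each determines $r'$ modulo $u^3$, and $u^3\le L$, so each gives $O(L/u^3)$ pairs $(r,r')$. For fixed $d$, summing over $u$ and $u'$ gives
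\[
\ll L\sum_{u\mid d}\bigl(u^{-2}+uM^{-0.49}\bigr)\ll L.
\]

(iii) Choose a reduced fraction $a/q$ with $q\le L^2$ and $|qnd^3\theta-a|\le L^{-2}$. Applying \eqref{eq:dioph} to $q|n|$ shows that $q>L$. Now \eqref{eq:weyl} gives the bound $L^{-1/4+\eps}$.
\end{proof}

Put $Q_d=M_d\sqrt{AT}$ and
\[
\Omega_0=\{\omega=(d,r)\in\Omega:Y(\xi_\omega+iQ_d^{-2})\le Z^4\}.
\]
Part (i) with $m=1$ shows that $|\Omega\setminus\Omega_0|\ll M^\eps Z^{-4}|\Omega|$.

\subsection{Differencing.}

We difference along multiples of a modulus, as in the $q$-analogue of van der Corput's method~\cite{HB}. We then pair two dilates, as in the criterion of Daboussi and K\'atai~\cite{Katai}. The pairing will remove the Jacobi symbol in \eqref{eq:transform}.

\begin{lemma}\label{lem:difference}
There are distinct integers $\ell,\ell'\sim A$ with the following property. For $\omega=(d,r)$, put
\[
\beta_\omega=2(\ell^3-\ell'^3)d^3r^3\theta,\qquad
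\Phi_\omega(p)=\Theta(\ell p\xi_\omega+iM_d^{-2})\,\overline{\Theta(\ell'p\xi_\omega+iM_d^{-2})}.
\]
Then at least $2|\Omega|/A$ elements $\omega\in\Omega_0$ satisfy
\begin{equation}\label{eq:bias}
\bigl|\E_{p\sim T}\,\e(\beta_\omega p^3)\Phi_\omega(p)\bigr|\ge\frac{\log M}A.
\end{equation}
\end{lemma}

\begin{proof}
Fix $d\in\mathcal D$ and $1\le m\le4AT$. Put $\alpha=d^3\theta$ and $u_n=\exp(-\pi n^2/M_d^2)\,\e(\alpha n^3)$. In the identity $M_df_{M_d}(\alpha)=\sum_n\E_{r\le L}u_{n+2mr}$, the terms with $|n|>M\log M$ contribute $O(1)$. So \eqref{eq:large} and the Cauchy--Schwarz inequality give
\[
\frac{M^{1/2-2\eta}}{\log M}\ll\sum_{n\in\Z}|\E_{r\le L}u_{n+2mr}|^2
=\frac1L\sum_{|r|\le L}\Bigl(1-\frac{|r|}L\Bigr)\sum_{n\in\Z}u_{n+mr}\overline{u_{n-mr}}.
\]
The term $r=0$ is $O(M/L)$, which is negligible, and the terms $\pm r$ are conjugate. For $\omega=(d,r)$, the inner sum on the right equals
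\[
\exp(-2\pi m^2r^2/M_d^2)\,\e(2\alpha m^3r^3)\,\vartheta(z),\qquad z=m\xi_\omega+iM_d^{-2}.
\]
We have $\vartheta(z)/(ZM_d^{1/2})=\Theta(z)$ unless $Y(z)>Z^4$, in which case the difference is $O(Y(z)^{1/4}/Z)$. By Lemma~\ref{lem:spacing}(i) and dyadic summation, the average of this difference over $r$ is $O(M^\eps Z^{-4})$. The Gaussian factor is $1+O(A^{-2})$.

Put $V_\omega(m)=\e(2d^3\theta m^3r^3)\,\Theta(m\xi_\omega+iM_d^{-2})$. Averaging over $d$ and discarding $\Omega\setminus\Omega_0$, we find, with a constant $c_1>0$, that
\[
\Re\frac1{|\Omega|}\sum_{\omega\in\Omega_0}\Bigl(1-\frac rL\Bigr)V_\omega(m)
\ge\frac{c_1M^{-2\eta}}{Z\log M}-O(M^\eps Z^{-4})\ge\frac{\log M}{Z^4}.
\]
The last step uses $Z^3=M^{3/6400}$ and $2\eta<3/6400$.

Take $m=\ell p$ and average over the integers $\ell\sim A$. Then apply the Cauchy--Schwarz inequality in $\omega$ and average over $p\sim T$. Since $Z^8=A$, this gives
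\[
\E_{\ell,\ell'\sim A}\frac1{|\Omega|}\sum_{\omega\in\Omega_0}
\bigl|\E_{p\sim T}V_\omega(\ell p)\overline{V_\omega(\ell'p)}\bigr|\ge\frac{(\log M)^2}A.
\]
The terms with $\ell=\ell'$ contribute $O(1/A)$, so some pair $\ell\ne\ell'$ gives at least $(\log M)^2/(2A)$. The lemma follows because $V_\omega(\ell p)\overline{V_\omega(\ell'p)}=\e(\beta_\omega p^3)\Phi_\omega(p)=O(1)$.
\end{proof}

\subsection{From theta values to rationals.}

Fix $\ell,\ell'$ as in Lemma~\ref{lem:difference}.

\begin{lemma}\label{lem:classes}
There are rationals $x_\omega\in\Q^\times$, $\omega\in\Omega_0$, with $\Ht(x_\omega)\le MA\sqrt T$, and a partition of $\Omega_0$ into $O(A^{10})$ classes, such that any $\omega,\omega'$ in one class satisfy the following.
\begin{enumerate}
\item[(i)] If $p\sim T$ and $x_\omega,x_{\omega'}$ reduce to the same unit modulo $p$, then $\Phi_{\omega'}(p)=\Phi_\omega(p)+O(1/A)$.
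\item[(ii)] If $x_\omega=x_{\omega'}$, then $\|\xi_\omega-\xi_{\omega'}\|\le M^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\omega=(d,r)\in\Omega_0$, let
\[
h_\omega=\begin{pmatrix}Q_d^{-1}&Q_d\xi_\omega\\0&Q_d\end{pmatrix},
\qquad\text{so that}\quad h_\omega w=\xi_\omega+wQ_d^{-2}.
\]
Choose $\sigma_\omega\in\SL_2(\Z)$ so that $g_\omega=\sigma_\omega h_\omega$ maps $i$ into the standard fundamental domain. Since $\Im(g_\omega i)\le Z^4$, the entries of $g_\omega$ are $O(Z^2)$.

Let $q_\omega,q_\omega'$ be the entries of the first column of $\sigma_\omega$. They are coprime and are $O(Z^2Q_d)$. Neither is zero, since otherwise $g_\omega$ would have an entry $\pm Q_d$. So $x_\omega=q_\omega/q_\omega'$ is nonzero and has the stated height.

Classify $\omega$ by $(q_\omega,q_\omega')$ modulo $4\ell\ell'$, and by the position of each entry of $g_\omega$ in a grid of mesh $(AZ^2)^{-1}$. The number of classes is $O(A^4(AZ^4)^4)=O(A^{10})$.

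Let $\omega=(d,r)$ and $\omega'=(d',r')$ lie in one class, and put $\sigma=\sigma_{\omega'}^{-1}\sigma_\omega$. Then
\begin{equation}\label{eq:close}
\sigma h_\omega=h_{\omega'}\kappa,\qquad\kappa=g_{\omega'}^{-1}g_\omega=I+O(1/A).
\end{equation}
The first column of $\sigma$ is congruent to that of $I$ modulo $4\ell\ell'$. Hence its bottom row $(c,c')$ satisfies
\[
(c,c')\equiv(0,1)\pmod{4\ell\ell'},\qquad c=q_{\omega'}q'_\omega-q'_{\omega'}q_\omega.
\]
If $x_\omega=x_{\omega'}$, then $c=0$ and $\sigma$ is an integer translation. Applying \eqref{eq:close} to the point $i$ and taking real parts proves (ii).

In case (i) we have $p\mid c$. As $p$ is coprime to $4\ell\ell'$, it follows that $4\ell\ell'p\mid c$. Let $m$ be $\ell p$ or $\ell'p$. The matrix
\[
\sigma^{(m)}=\begin{pmatrix}m&0\\0&1\end{pmatrix}\sigma\begin{pmatrix}m&0\\0&1\end{pmatrix}^{-1}
\]
lies in $\SL_2(\Z)$ and has bottom row $(c/m,c')\equiv(0,1)\pmod4$. Put $w=iAT/m$, so that $1/4<|w|\le1$, and let
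\[
z=m\cdot h_\omega w=m\xi_\omega+iM_d^{-2}.
\]
By \eqref{eq:close} and the cocycle rule for automorphy factors,
\[
\sigma^{(m)}z=m\cdot h_{\omega'}\kappa w=m\xi_{\omega'}+\bigl(i+O(1/A)\bigr)M_{d'}^{-2},
\qquad
\frac cmz+c'=\frac{Q_{d'}}{Q_d}\bigl(1+O(1/A)\bigr).
\]
Now \eqref{eq:transform} and \eqref{eq:lip} give
\[
\Theta(m\xi_{\omega'}+iM_{d'}^{-2})=\Bigl(\frac{c/m}{c'}\Bigr)\Theta(m\xi_\omega+iM_d^{-2})+O(1/A).
\]
By \eqref{eq:symbol}, the symbol equals $\bigl(\frac{c/(\ell\ell'p)}{c'}\bigr)$ for both values of $m$. It therefore cancels in the product defining $\Phi$, which proves (i).
\end{proof}

\subsection{Counting the exceptional dilations.}

\begin{proof}[Proof of Proposition~\ref{prop:average}]
Call $\omega$ \emph{crowded} if more than $CA$ elements $\omega'$ satisfy $\|\xi_\omega-\xi_{\omega'}\|\le M^{-2}$. For a large constant $C$, Lemma~\ref{lem:spacing}(ii) shows that at most $|\Omega|/A$ elements are crowded. By Lemmas~\ref{lem:difference} and~\ref{lem:classes}, some class contains a set $\Omega_1$ of uncrowded elements satisfying \eqref{eq:bias}, with
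\[
|\Omega_1|\gg|\Omega|A^{-11}.
\]

For $p\sim T$, define $\psi_p$ on $(\Z/p\Z)^\times$ as follows. If a residue is the reduction of some $x_\omega$ with $\omega\in\Omega_1$, choose one such $\omega$ and assign the value $\Phi_\omega(p)$. Otherwise assign $0$. Write $\psi_p=m_p+\psi_p^0$, where $m_p$ is constant and $\psi_p^0$ has mean zero. Both are $O(1)$. For each $\omega$, only $O(1)$ primes $p\sim T$ divide the numerator or denominator of $x_\omega$. So Lemma~\ref{lem:classes}(i) and \eqref{eq:bias} imply
\begin{equation}\label{eq:bias2}
\bigl|\E_{p\sim T}\,\e(\beta_\omega p^3)\bigl(m_p+\psi_p^0(x_\omega)\bigr)\bigr|\ge\frac{\log M}{2A}\qquad(\omega\in\Omega_1).
\end{equation}

We next remove the constants $m_p$. Expanding the square, and applying Lemma~\ref{lem:spacing}(iii) with $n=2(\ell^3-\ell'^3)(p^3-p'^3)$ to the terms with $p\ne p'$, we obtain
\[
\E_{\omega\in\Omega}\bigl|\E_{p\sim T}\,m_p\e(\beta_\omega p^3)\bigr|^2\ll\frac{\log T}T.
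\]
Since $T=A^{20}$, the inner average exceeds $1/A$ in modulus for only $O(|\Omega|A^{-17})$ elements. We delete these from $\Omega_1$, and at least half of $\Omega_1$ remains.

By the pigeonhole principle, there is a real $\beta$ such that $\|\beta_\omega-\beta\|\le(AT^3)^{-1}$ for $\gg|\Omega|A^{-12}T^{-3}$ of the remaining $\omega$. Put $\phi_p=\e(\beta p^3)\psi_p^0$. For these $\omega$, \eqref{eq:bias2} gives $|\E_{p\sim T}\phi_p(x_\omega)|\ge1/A$. They are uncrowded, so by Lemma~\ref{lem:classes}(ii) the number of distinct $x_\omega$ among them is
\[
\gg|\Omega|A^{-13}T^{-3}\gg|\mathcal D|\,MA^{-15}T^{-4}.
\]
On the other hand, Lemma~\ref{lem:sieve} with $s=40$ and $N=MA\sqrt T$ bounds this number by $O(M^{1+\eps}A^{82}T)$, because $T^{40}=M$. Therefore
\[
|\mathcal D|\ll M^\eps A^{97}T^5=M^{197/800+\eps}\ll X^{0.198},
\]
where we used $M\le X^{0.801}$. It remains to sum over the $O(\log X)$ dyadic ranges and to count the $d\le X^{0.199}$ trivially.
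\end{proof}

\section{Proof of the main results}\label{sec:final}

For bounded lengths the witness $P=1$ suffices. The factor $\log X$ in Lemma~\ref{lem:normalize} affects only the value of $\eps$. So in both theorems it is enough to bound $F$ from below.

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Take $R=X^{1/(2K+2)}$, so that $R^k\le X^{0.3}$. Proposition~\ref{prop:combine}, Lemma~\ref{lem:single}(ii), and Lemma~\ref{lem:weights} with $u=1/K$ show that $F\ge-\delta$ with
\[
\delta\ll X^\eps\bigl(R^{-1}+R^{1+2/K}X^{-1/K}\bigr)\ll X^{-1/(2K+2)+\eps}.
\]
Now apply Lemma~\ref{lem:normalize}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubes}]
Take $R=X^{0.10007}$, so that $R^3\le X^{0.305}$. Given $\theta$, let $\mathcal B$ be the set counted in Proposition~\ref{prop:average}. For minor $d$ that lie in $\mathcal B$ or exceed $X^{0.21}$, we use Lemma~\ref{lem:single}(ii). For all other minor $d$, the inequality \eqref{eq:large} fails. Since $4/15>1/4+\eta$, Proposition~\ref{prop:combine} gives
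\[
F(\theta)\ge-O\bigl(X^\eps(R^{-1}+\Sigma_1+\Sigma_2+\Sigma_3)\bigr),
\]
where, by Lemma~\ref{lem:weights},
\begin{align*}
\Sigma_1&=\sum_d|\lambda_d|(d/X)^{1/4+\eta}\ll R^{3/2+2\eta+\eps}X^{-1/4-\eta},\\
\Sigma_2&=\sum_{d>X^{0.21}}|\lambda_d|(d/X)^{1/4}\le X^{-0.4075}\sum_d|\lambda_d|d\ll R^{3+\eps}X^{-0.4075},\\
\Sigma_3&=\sum_{d\in\mathcal B}|\lambda_d|(d/X)^{1/4}
\le X^{-1/4}\Bigl(\sum_d\lambda_d^2d\Bigr)^{1/2}\Bigl(\sum_{d\in\mathcal B}d^{-1/2}\Bigr)^{1/2}
\ll R^{1+\eps}\Bigl(\frac{|\mathcal B|}X\Bigr)^{1/4}.
\end{align*}
Apart from $\eps$, the exponents of $X$ in these three bounds are at most $-0.100072$, $-0.10729$ and $-0.10018$. Thus $F\ge-O(X^{-0.10007+\eps})$. Since $1/15000<0.00007$, the theorem follows from Lemma~\ref{lem:normalize}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $P$ be the witness of length $N^{1/3}$ from Theorem~\ref{thm:cubes}. Then $\nu(\{0\})\le\int P\,d\nu=a_0\ll N^{-c}$.

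Now let $\mathcal A\subseteq\{1,\dots,N\}$ be nonempty with no nonzero cube difference, and put $q=2N+1$. Give each point $j/q$ the mass $|\sum_{a\in\mathcal A}\e(aj/q)|^2/(q|\mathcal A|)$. By orthogonality this defines a probability measure $\nu$ with $\widehat\nu(n^3)=0$ for $1\le n^3\le N$, and $\nu(\{0\})=|\mathcal A|/q$.
\end{proof}

\noindent\textit{Remark.} We explain why $1/10$ is the limit of the term-by-term argument. Let $k=3$, let $\delta\ge1/X$ be small, and let $\lambda_d$, $d\le X$, be any real weights with sum $1$. Suppose that $\sum_d\lambda_dG(d^3a/p)\ge-\delta$ for all $a$ and all $p\le\delta^{-2}$.

For $p\equiv1\pmod3$, the values of $G(a/p)$ with $p\nmid a$ are $2p^{-1/2}\cos(\varphi_p+2\pi j/3)$, $j=0,1,2$, for some angle $\varphi_p$. One of them is at most $-p^{-1/2}$. For $p\sim\delta^{-2}/8$ this forces $\sum_{p\mid d}\lambda_d\ge\delta/2$. Summing over these primes gives
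\[
\sum_d|\lambda_d|(d/X)^{1/4}\gg\delta^{-3/2}X^{-1/4}(\log X)^{-2}.
\]
The left side is the error bound that Weyl's inequality supplies. It can be $O(\delta)$ only if $\delta\ge X^{-1/10-o(1)}$.

\end{document}
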